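\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Elliptic structures on weighted Fano hypersurfaces]{A uniform classification of elliptic structures on weighted Fano threefold hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

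\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's classification of the elliptic
fibrations birational to a general member of one of the $95$ families
of weighted Fano threefold hypersurfaces. The families are treated
simultaneously, and the exceptional ones appear as the solutions of
one inequality.
\end{abstract}

\maketitle

\section{Introduction.}
\label{s:intro}

Fix positive integers $a_1\le a_2\le a_3\le a_4$ with sum $d$, and
consider a quasismooth terminal hypersurface
$X\subset\PP(1,a_1,a_2,a_3,a_4)$ of degree $d$ over $\CC$. These Fano
threefolds form $95$ families, and $n$ will denote the number of the
family in the list of \cite{IF00}. We write $x,y,z,t,w$ for the
coordinates and $F$ for the equation of $X$. Throughout, $X$ belongs to
a suitable Zariski open subset of its family.

Corti, Pukhlikov and Reid showed that $X$ is birationally rigid. What
they prove is the following.

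\begin{theorem}[\cite{CPR}]
\label{t:CPR}
Every mobile linear system on $X$ is taken by some element of
$\mathrm{Bir}(X)$ to a system $\M\subset|-kK_X|$ such that the pair
$(X,\frac1k\M)$ is canonical.
\end{theorem}

Rigidity does not prevent $X$ from being birational to an elliptic
fibration. There are three constructions.

\begin{example}
\label{e:line}
For $n=1$, call any line on the quartic $X$ a \emph{line}. For $n=2$,
use this word for the $15$ curves on $X_5\subset\PP(1,1,1,1,2)$ that are
contracted by $(x:y:z:t)$. The linear forms vanishing on a line define
a map $\xi\colon X\dashrightarrow\PP^2$. By Bertini's theorem its
general fiber is a smooth cubic in $\PP^2$ or a smooth quartic in
$\PP(1,1,2)$.
\end{example}

\begin{example}
\label{e:natural}
For $n\notin\{1,2,3,7,11,19,60,75,84,87,93\}$, take the natural
projection $\xi=(x:y:z)\colon X\dashrightarrow\PP(1,a_1,a_2)$.
\end{example}

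\begin{example}
\label{e:table}
For $n$ in the table below, choose coordinates $x,y,h,u,g$ of the
indicated degrees in which
$F=h^mg+(\text{terms of degree less than $m$ in $h$})$.
Take $\xi=(x:y:g)\colon X\dashrightarrow\PP(1,a_1,\deg g)$. The last
column shows a monomial of $F$.
$$
\begin{array}{c|l|c|c|c|c|c}
\text{type}&n&m&\deg h&\deg u&\deg g&\\ \hline
\mathrm{A}&7,17,31,44&2&a_1+a_2&a_2&2a_2-2a_1&u^4\\
\mathrm{B}&11,30,51,64&4&a_2&3a_2-a_1&2a_2-2a_1&u^2\\
\mathrm{C}&9,19,26,49&3&a_2&2a_2-a_1&3a_2-3a_1&u^3\\
\mathrm{D}&7,20,36&3&a_2&2a_2-a_1&2a_2-2a_1&hu^2
\end{array}
$$
Each singular point of index $\deg h$ gives one such map.
\end{example}

These are the maps listed in the introduction of \cite{Ch07}, grouped
differently. Our aim is a new proof of the main theorem of that paper.

\begin{theorem}[Cheltsov]
\label{t:main}
Suppose that the general fiber of a rational map
$\rho\colon X\dashrightarrow\PP^2$ is birational to an elliptic curve.
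Then $\rho\circ\sigma=\phi\circ\xi$, where $\sigma\in\mathrm{Bir}(X)$,
the map $\xi$ is taken from Example~\ref{e:line}, \ref{e:natural} or
\ref{e:table}, and $\phi$ is birational.
\end{theorem}

\begin{corollary}
If $n\in\{3,60,75,84,87,93\}$, then no elliptic fibration is birational
to~$X$.
\end{corollary}

Some families were settled earlier by Cheltsov, by Ryder \cite{Ry06},
and by Cheltsov and Park \cite{ChPa06}. The only complete proof we know
is that of \cite{Ch07}. It takes about a hundred pages and goes through
the families and their towers of blow ups one by one. It also relies on
Ryder's curve exclusion theorem \cite{Ry09}, on the Mori cones computed
in \cite{CPR}, and on log flips. Cheltsov and Tschinkel \cite{ChTs26}
recently treated all quasismooth members of the families
$75,84,87,93$, one singular point at a time. They also observe that the
theorem fails for special members of the family $60$.

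We keep the first step of \cite{Ch07}, namely Theorem~\ref{t:CPR}, and
two local results of Kawamata and Corti. The rest is replaced by the
following plan. Call an exceptional divisor over $X$ \emph{horizontal}
if it dominates the base of $\rho$. Outside Example~\ref{e:line}, we
show that horizontal divisors are explicit weighted blow ups of
singular points, and that a function $f/x^{\deg f}$ with no pole along
them is constant on the fibers. B\'ezout's theorem on the K3 surface
$\{x=0\}$ then tells us which coordinates can have poles.

To see how this works, take $X_{21}\subset\PP(1,1,5,7,8)$, for which
\cite{Ch07} uses three antiflips. At the point of index $5$ we have
$F=z^4y+\cdots$, and at the point of index $8$ we have
$F=w^2z+\cdots$. Proposition~\ref{p:standard} shows that $y/x$ has no
pole on horizontal divisors, and that it would vanish on any of them
lying over the first point. So they all lie over the second point. There
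the same proposition says that $z/x^5$ has no pole. Hence $\rho$ is the
natural projection.

Several ingredients are adapted from earlier work.
Section~\ref{s:curve} is a weighted and infinitesimal form of
Pukhlikov's cone method \cite{Pu98}. Section~\ref{s:smooth}, the use of
nef test classes, and the idea of intersecting with curves on
$\{x=0\}$ come from \cite{CPR} (see also \cite{ChPa17}). That
inequalities become strict because $\rho$ is not a pencil is exploited
in \cite{ChPa06,Ch07}. The first step of Section~\ref{s:other} is an
observation from \cite{Ch07}, which we reprove. Lemma~\ref{l:products}
is a tangent space argument of the kind used in \cite{CCG08}.

Sections~\ref{s:prelim} and \ref{s:begin} contain the preparations.
Sections~\ref{s:curve}--\ref{s:other} are divided according to the
center of a horizontal divisor, and Section~\ref{s:end} finishes the
proof.

\section{Preliminaries.}
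\label{s:prelim}

Put $A=-K_X$ and $S=X\cap\{x=0\}$. We use these basic facts
\cite{IF00,CPR}: the class group of $X$ is $\mathbb{Z}A$, the surface
$S$ is quasismooth, any three of $a_1,\dots,a_4$ are coprime,
$d\ge2a_4$, and $A^3=d/(a_1a_2a_3a_4)$. A \emph{form} is a weighted
homogeneous polynomial. Changes of coordinates will always fix $x$.

\begin{lemma}
\label{l:products}
The form $F|_{x=0}$ cannot be written as $g_1g_2+g_3g_4$ with forms
$g_i$ of positive degrees.
\end{lemma}

\begin{proof}
Otherwise, since $X$ is general, the map $(g_i)\mapsto g_1g_2+g_3g_4$
is dominant for some choice of degrees. Its differential is then
surjective at a point whose image is quasismooth. The image of the
differential is the degree $d$ part of the ideal
$I=(g_1,\dots,g_4)\subset\CC[y,z,t,w]$. As $I$ contains the partial
derivatives of a quasismooth form, the $g_i$ are a regular sequence.
The Hilbert series of the quotient by $I$ is therefore a polynomial of
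degree $\sum\deg g_i-\sum a_i=d$. So $I$ misses some form of degree
$d$, a contradiction.
\end{proof}

\begin{corollary}
\label{c:prime}
In any coordinate system, each coordinate other than $x$ generates a
prime ideal in the graded ring $\CC[S]$, and $S$ contains no coordinate
line.
\end{corollary}

\begin{remark}
\label{r:general}
We need three further consequences of generality.
\begin{enumerate}
\item The integral curve $\Gamma=X\cap\{x=y=0\}$ is smooth at the smooth
points of $X$. This follows from Bertini's theorem. Indeed, by
Corollary~\ref{c:prime} the base points of the forms of degree $d$ in
$z,t,w$ are vertices, and a vertex lying on $X$ is singular.
\item The weights $(a_1,\dots,a_4)=(1,1,r-1,r)$ occur exactly for
$n=2,5,8$, where $r=2,3,4$. Here $F=w^2g+wF_1+F_0$ with $g$ linear.
The form $F_1$ modulo $g$ is general of degree $r+1$ on
$\PP(1,1,r-1)$, so it has no linear factor.
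\item A general fiber of $(x:y:z)$ is given by a general polynomial in
$t,w$ of weighted degree at most $d$, so it is irreducible. Its genus
is the number of interior lattice points of the Newton polygon. For
$n=60,75,84,87,93$ this number is $2,2,3,2,2$.
\end{enumerate}
\end{remark}

Now let $Y$ be a terminal $\mathbb{Q}$-factorial threefold, and let
$\M$ be a mobile system such that $(Y,\frac1k\M)$ is canonical. An
exceptional divisor over $Y$ is \emph{crepant} if its discrepancy for
this pair is zero. Recall that $\M$ has multiplicity exactly $k$ along
a curve that is the center of a crepant divisor, and multiplicity
greater than $k$ at a smooth point that is such a center.

\begin{theorem}[\cite{Ka96}]
\label{t:Kawamata}
If a point of type $\frac1r(1,b,r-b)$ is the center of a crepant
divisor, then the exceptional divisor of its blow up with weights
$\frac1r(1,b,r-b)$ is crepant.
\end{theorem}

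The next statement is \cite[Theorem~3.1]{Co00} combined with inversion
of adjunction.

\begin{theorem}
\label{t:Corti}
Let a smooth point $P$ be the center of a crepant divisor, and let $T$
be a surface through $P$ that is smooth at $P$. Suppose that
$\M|_T=\mu Z+\mathcal{L}$, where $Z$ is a curve smooth at $P$,
$0\le\mu<k$, and $\mathcal{L}$ is mobile. Then general members of
$\mathcal{L}$ satisfy $(L_1\cdot L_2)_P\ge4k(k-\mu)$. In particular,
$\mult_P(M_1\cdot M_2)\ge4k^2$ for general $M_1,M_2\in\M$.
\end{theorem}

Finally, we recall a standard inequality (compare \cite{KOP25}).

\begin{lemma}
\label{l:Bezout}
Give the coordinates of $\CC^N$ positive rational weights $\omega_j$,
and let $v(f)$ be the least weight of a monomial of $f$. If
$f_1,\dots,f_N$ define divisors on $\CC^N/\boldsymbol{\mu}_r$ that meet
only at the origin, then their local intersection number is at least
$\prod v(f_j)/(r\prod\omega_j)$.
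\end{lemma}

\begin{proof}
Rescale the weights to integers and pull back to $\CC^N$ by
$z_j\mapsto z_j^{\omega_j}$. The intersection number is multiplied by
$r\prod\omega_j$, and $f_j$ acquires multiplicity $v(f_j)$.
\end{proof}

\section{Beginning of classification.}
\label{s:begin}

Let $\rho$ be as in Theorem~\ref{t:main}, and let $\M\subset|kA|$ be
the mobile net that defines it. By Theorem~\ref{t:CPR} we may assume
that $(X,\frac1k\M)$ is canonical. It remains to find a map $\xi$ in
our list that has the same general fiber as $\rho$.

Choose a resolution $V\to X$ on which $\rho$ becomes a morphism, and
let $C$ be its general fiber. We use the same letter for a curve or a
divisor and for its proper transforms. Note that $C$ is a component of
$M_1\cdot M_2$ for general $M_1,M_2\in\M$. An exceptional divisor of
$V\to X$ is \emph{horizontal} if it meets $C$.

\begin{lemma}
\label{l:horizontal}
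Horizontal divisors are crepant.
\end{lemma}

\begin{proof}
The divisor $K_V+\frac1k\M_V$ is $\mathbb{Q}$-linearly equivalent to
$\sum c_EE$, where $c_E\ge0$ are the discrepancies. Now use
$K_V\cdot C=\M_V\cdot C=0$.
\end{proof}

\section{Case of a curve.}
\label{s:curve}

The result of this section does not use that the pair is canonical.

\begin{proposition}
\label{p:curve}
If $\mult_Z\M\ge k$ for an irreducible curve $Z\subset X$, then
$n\le2$, the curve $Z$ is a line, and $\rho$ has the same general fiber
as the projection from $Z$.
\end{proposition}

Let $\hat Z\subset\hat X\subset\CC^5$ be the affine cones. Let
$\Lambda\subset\CC^5$ be spanned by the coordinate axes of weight
greater than $1$. Take a general pair
$(\zeta,\eta)\in\hat Z\times\hat X$. Let $\Theta\subset T_\eta\hat X$
be the kernel of the differential of $\hat X\dashrightarrow\PP^2$, so
that $\dim\Theta=2$. We have $\eta-\zeta\notin T_\eta\hat X$, because
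$\hat X$ is smooth at $\zeta$ and is not a linear space, and so is not
a cone with vertex $\zeta$.

\begin{lemma}
\label{l:cone}
One has $T_\zeta\hat Z+\Lambda\subset\Theta+\CC(\eta-\zeta)$.
\end{lemma}

\begin{proof}
Put $a_0=1$ and fix a sufficiently divisible $N$. For $0\le l\le4$
choose a form $q_l$ of degree $N(a_l-1)$ with
$q_l(\zeta)=(\eta_l-\zeta_l)^N\ne0$. Consider
$$
\Sigma=\big\{(\zeta',p,\lambda)\in\hat Z\times\CC^5\times\CC\ :\
p_l^N=q_l(\zeta')\text{ for all }l\big\},\qquad
\Phi(\zeta',p,\lambda)=\zeta'+\lambda p.
$$
Give $p_l$ weight $a_l-1$ and $\lambda$ weight $1$. Then
$\Phi\colon\Sigma\to\CC^5$ is $\CC^*$-equivariant. The variety $\Sigma$
is finite over $\hat Z\times\CC$, and is \'etale over it at
$o=(\zeta,\eta-\zeta,1)$. We have $\Phi(o)=\eta$ and
$d\Phi(\partial_\lambda)=\eta-\zeta$. So $\Phi^{-1}(\hat X)$ is a smooth
surface at $o$, transversal to $\partial_\lambda$. Let $R$ be its
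irreducible component through $o$.

Let $f$ be the equation of a member of $\M$. It has multiplicity at
least $k$ at every point of $\hat Z\setminus0$, and $\hat X\setminus0$
is smooth. By Taylor's formula, the function $(f\circ\Phi)/\lambda^k$
is locally bounded on $R\setminus\{\zeta'=\lambda=0\}$. It has weight
zero, so it is a bounded rational function on the projective curve
obtained as the quotient by $\CC^*$. Hence it is constant. Thus
$\rho\circ\Phi$ is constant on $R$, which gives
$$
d\Phi(T_o\Sigma)\subset\Theta+\CC(\eta-\zeta).
$$

Take $\dot\zeta\in T_\zeta\hat Z$ not tangent to the $\CC^*$-orbit; such
vectors span $T_\zeta\hat Z$. The left hand side contains
$\dot\zeta+dp(\dot\zeta)$. If $a_l=1$, then $dp_l=0$. If $a_l>1$, then
$\mathcal{O}(N(a_l-1))$ is very ample and $\zeta$ has trivial
stabilizer, so $dq_l(\dot\zeta)$ can be prescribed at will. Therefore
$dp(\dot\zeta)$ can be any vector of $\Lambda$. The right hand side
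does not depend on the $q_l$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:curve}]
The proper subspace $T_\zeta\hat Z+\Lambda$ does not contain
$\eta-\zeta$, since $\eta$ is general. By the lemma it has dimension at
most $2$. Hence $\Lambda\subset T_\zeta\hat Z$ and
\begin{equation}
\label{q:plane}
T_\zeta\hat Z+\CC(\eta-\zeta)=\Theta+\CC(\eta-\zeta).
\end{equation}
In particular, $\hat Z$ is invariant under translations by $\Lambda$.

If $\dim\Lambda=2$, then $Z$ is a coordinate line in $S$, contrary to
Corollary~\ref{c:prime}. If $\dim\Lambda=1$, then $\hat Z$ is a linear
plane containing the $w$-axis. So $n=2$ and $Z$ is a line. If
$\Lambda=0$, then $n=1$ and $\eta\in\Theta$, so
$T_\zeta\hat Z\subset\Theta+\CC\zeta$. The projection from $\Theta$ is
then constant on $Z$. Thus $\hat Z$ and the general point $\eta$ span a
space of dimension at most $3$, and again $Z$ is a line.

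In both cases \eqref{q:plane} gives $\Theta\subset\hat Z+\CC\eta$. So
the projection from $Z$ is constant on $C$, and its general fiber is
irreducible.
\end{proof}

From now on we assume that $\mult_Z\M<k$ for every curve $Z\subset X$.

\section{Case of a smooth point.}
\label{s:smooth}

\begin{proposition}
\label{p:smooth}
No smooth point of $X$ is the center of a crepant divisor.
\end{proposition}

\begin{proof}
Suppose that $P$ is such a point. The cycle $M_1\cdot M_2$ has degree
$k^2A^3$ and multiplicity at least $4k^2$ at $P$. For $n=1$ this forces
all its components to be lines, whereas $C$ is elliptic. So $n\ge2$.
Some component $Z$ satisfies
$\mult_PZ\ge4(A\cdot Z)/A^3$. Consequently, every form of degree less
than $4/A^3$ that vanishes at $P$ vanishes on $Z$.

Assume that $P\in\Gamma$. Since $a_1A^3<4$, we get $Z=\Gamma$. Then
$\mult_P\Gamma\ge4a_1$, which contradicts Remark~\ref{r:general}(1).

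So $x$ or $y$ is nonzero at $P$. Comparing powers of this coordinate
with powers of the others, we get binomials of degree at most $a_1a_4$
that vanish at $P$ and have finitely many common zeros. Hence
$a_1a_4A^3\ge4$, that is, $d\ge4a_2a_3$. As $d\le2(a_1+a_2+a_3)$, this
leaves $n\in\{2,3,6\}$. In these families $a_1=1$ and $a_3A^3<4$, so the
binomials not involving $w$ vanish on $Z$. Thus $(x:y:z:t)$ contracts
$Z$, which means that $n=2$ and $Z$ is a line.

Let $T$ be a general member of $|A|$ containing $Z$. These members have
no other base points, and they generate the rank two orbifold conormal
bundle of $Z$. So $T$ is quasismooth. It is a K3 surface with one node,
which lies on $Z$, and on it $Z^2=-\frac32$, $A\cdot Z=\frac12$ and
$A^2=\frac52$. We have $\M|_T=\mu Z+\mathcal{L}$, where $\mathcal{L}$
is mobile and $\mu=\mult_Z\M<k$. Then
$$
\mathcal{L}^2=\tfrac52k^2-k\mu-\tfrac32\mu^2=4k(k-\mu)-\tfrac32(k-\mu)^2,
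$$
contrary to Theorem~\ref{t:Corti}.
\end{proof}

\section{Case of a singular point, standard divisors.}
\label{s:standard}

Let $P$ be a singular point of $X$, of index $r$. It lies on $S$ and has
at most two nonzero coordinates. If there are two, and one of their
degrees divides the other, then a change of coordinates leaves only
one. So there are two possibilities. In each we single out coordinates
$u_1,u_2$ of degrees $b_1\le b_2$ and a number $c$, and we put
$s=b_1+b_2$.

\smallskip
\emph{A vertex.} Here $P$ has one nonzero coordinate $h$, of degree
$r$. Since $S$ is quasismooth, $F$ contains a monomial $h^mg$ with
$g\ne x$ a coordinate. Choose it with $m$ minimal, put $c=\deg g$, and
let $u_1,u_2$ be the two remaining coordinates other than $x$. Thus
$d=mr+c$ and $s=(m-1)r$. By adding monomials to $g$, remove from $F$
the terms $h^eM(x,u_1,u_2)$ with $e\ge m$, in order of decreasing $e$.
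Now
$$
F=h^mg+(\text{terms of degree less than $m$ in $h$}).
$$
Put $G=F|_{g=0}$. By the minimality of $m$, it has no terms linear in
$x,u_1,u_2$. On $X$ near $P$, the function $g$ equals $G$ up to a unit.

\smallskip
\emph{An edge point.} Here $P$ has nonzero coordinates of degrees $p$
and $q$, neither dividing the other, and $r=\gcd(p,q)$. Let $u_1,u_2$
be the two remaining coordinates other than $x$, and put $c=pq/r$. Then
$c\ge6r$ and $d<c+s$. By Corollary~\ref{c:prime}, the index $r$ divides
$d$, and hence $s$.

\smallskip
In both cases $b_1$ and $b_2$ are coprime to $r$, and
$$
r\mid s,\qquad d\le r+c+s,\qquad A^3=\frac{d}{rcb_1b_2}.
$$
Moreover, $x,u_1,u_2$ are orbifold coordinates at $P$. For an edge
point this holds because the derivatives of $F$ in these variables have
degrees prime to $r$, and so vanish at $P$. We fix such coordinates at
each singular point.

Let $i$ be a positive integer not divisible by $r$. Put $\alpha=i/r$
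and write
$$
\alpha b_l=\beta_l+\theta_l,\qquad \beta_l\in\mathbb{Z},\quad
0<\theta_l<1\qquad(l=1,2).
$$
Then $\theta_1+\theta_2=1$ and $\alpha s=\beta_1+\beta_2+1$. The blow up
of $P$ with weights $(\alpha,\theta_1,\theta_2)$ extracts a divisor
$E=E(P,i)$ of discrepancy $\alpha$ over $X$. We call these divisors
\emph{standard}. Those with $i<r$ are the divisors of the economic
resolution \cite{Re87}, and $E(P,1)$ is the one in
Theorem~\ref{t:Kawamata}. Let $\delta\le\epsilon$ be the numbers
$\theta_1/b_1$ and $\theta_2/b_2$ in increasing order. Then
$\delta\le1/s\le\epsilon\le\alpha$, and $\delta=1/s$ only if
$\delta=\epsilon$.

For a form $f$, let $v(f)$ be the least weight of a monomial in its
expansion at $P$. Let $\nu(f)\ge v(f)$ be the same number for $f|_S$.
Both are congruent to $\alpha\deg f$ modulo $\mathbb{Z}$. The function
$\bar f=f/x^{\deg f}$ has order $v(f)-\alpha\deg f$ along $E$. In
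particular, it has no pole along $E$ if $\alpha\deg f<1$.

\begin{proposition}
\label{p:standard}
Suppose that $E=E(P,i)$ is crepant. Then:
\begin{enumerate}
\item $\alpha c\le d\delta$;
\item if $P$ is an edge point, then $\beta_1=\beta_2=0$ and
$(b_1,b_2)=(a_1,a_2)$;
\item if $P$ is a vertex, then $\bar g$ has no pole along $E$;
\item if $P$ is a vertex and $\beta_1\ge1$, then $\bar g$ vanishes
along $E$, and $c=a_1<a_2$.
\end{enumerate}
\end{proposition}

All of this follows from one inequality.

\begin{lemma}
\label{l:test}
Consider crepant standard divisors over distinct points. Let $u\ne x$
be a coordinate such that $\nu(u)\le\alpha\deg u$ for each of them.
Then
$$
A^3\deg u\ \ge\ \sum\frac{\alpha\,\nu(u)}{r\theta_1\theta_2},
$$
where the sum is taken over these divisors.
\end{lemma}

\begin{proof}
The forms with $v(f)\ge\alpha\deg f$ for all these divisors span a
graded subring $R\subset\CC[X]$. It contains the three algebraically
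independent forms that define $\rho$, so $\dim R_N$ is not bounded by a
linear function of $N$. Since $v(x)=\alpha$, the kernel of the
restriction $R\to\CC[S]$ is $xR$. If the image were contained in
$\CC[u]$, we would get $\dim R_N\le N+1$.

Hence some form in $R$ restricts to $u^ef$, where $f$ has positive
degree and is not divisible by $u$ in $\CC[S]$. By hypothesis
$\nu(f)\ge\alpha\deg f$ for each of our divisors. By
Corollary~\ref{c:prime}, the curves $f=0$ and $u=0$ on $S$ have no
common component. Their intersection number is $A^3\deg u\deg f$. Now
apply Lemma~\ref{l:Bezout}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:standard}]
The lemma applies to $u_1$ and $u_2$. It gives
$\alpha cb_l\le d\theta_l$ for $l=1,2$, which is (1).

For an edge point, (1) gives
$\alpha s\le d/c<1+s/(6r)\le1+\alpha s/6$. So the integer $\alpha s$
equals $1$. Then $\beta_1=\beta_2=0$ and $s=r$, so $b_1$ and $b_2$ are
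smaller than $p$ and $q$. This proves (2).

Let $P$ be a vertex. Each of $x,u_1,u_2$ has weight at least $\delta$
times its degree. Each monomial of $G$ has degree at least $d-s=r+c$ in
these variables. By Corollary~\ref{c:prime}, the form $G$ contains a
monomial in $h,u_1$ alone and a monomial in $h,u_2$ alone. Therefore
\begin{equation}
\label{q:sandwich}
d\delta-1\le(d-s)\delta\le v(g)\le\nu(g)\le d\delta.
\end{equation}

Suppose that $\beta_1=0$, so that $\epsilon=\alpha$. If $\delta<1/s$,
then the first inequality is strict. By (1) we get $v(g)>\alpha c-1$,
and hence $v(g)\ge\alpha c$. If $\delta=1/s$, then $\delta=\alpha$ and
$v(g)\ge\alpha(r+c)$. So (3) holds in this case.

It remains to prove (4). Now $\beta_2\ge\beta_1\ge1$, so
$\epsilon<\alpha/2$ and $\alpha s=(m-1)i\ge3$. A monomial of $G$ that
involves $x$ has weight greater than $(d-s)\delta\ge\nu(g)-1$. Hence
$v(g)=\nu(g)$.

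Assume that $\nu(g)\le\alpha c$. Then the lemma applies to $g$ and
gives
\begin{equation}
\label{q:third}
\alpha\,\nu(g)\,b_1b_2\le d\theta_1\theta_2,
\end{equation}
that is, $\alpha\nu(g)\le d\delta\epsilon$. With \eqref{q:sandwich} this
yields $\alpha(r+c)\le d\epsilon<d\alpha/2$, so $m\ge3$. Put
$B_l=\alpha b_l>1$, and let $\{l,l'\}=\{1,2\}$ with
$\theta_l\le\theta_{l'}$. As $G$ has no linear terms,
$\nu(g)\ge2\theta_l$. From \eqref{q:third} and (1) we obtain
$$
2B_1B_2\le\alpha d\,\theta_{l'},\qquad
\alpha c<\alpha cB_l\le\alpha d\,\theta_l.
$$
Adding these gives $2B_1B_2<\alpha(d-c)=mi$. But
$B_1B_2>B_1+B_2-1=(m-1)i-1$. So $(m-2)i<2$, which is incompatible with
$m\ge3$ and $(m-1)i\ge3$.

Thus $\bar g$ vanishes along $E$, and
$\alpha c+1\le\nu(g)\le d\delta$. The bounds $\delta\le1/s$ and
$\delta\le\theta_1/b_1$ turn this into
$$
\big((m-1)i-1\big)c\le r,\qquad \beta_1d\le(mi-1)b_1.
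$$
The first inequality gives $c<r$ and $d=mr+c\ge(m-1)(mi-1)c$. The
second then gives $(m-1)c\le b_1$. If $c=b_1$, equality holds
throughout, so $m=2$ and $r=(i-1)b_1$. Then $c=b_1=1$ and $i=r+1$, and
we are in the situation of Remark~\ref{r:general}(2). There $G$
contains a monomial $hM(u_1,u_2)$, whose weight is $(r+1)/r=\alpha c$.
This contradicts $\nu(g)>\alpha c$. Hence $c<\min(r,b_1)$, so
$c=a_1<a_2$.
\end{proof}

\section{Case of a singular point, other divisors.}
\label{s:other}

\begin{proposition}
\label{p:other}
Every horizontal divisor is standard.
\end{proposition}

Let $D$ be horizontal. By Lemma~\ref{l:horizontal} and
Sections~\ref{s:curve} and \ref{s:smooth}, its center is a singular
point $P$. Blow up the center of $D$ as in Theorem~\ref{t:Kawamata} for
as long as it is a singular point. The index drops each time, so we
reach a threefold $Y$ on which the center is no longer a singular
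point.

All these blow ups are crepant, and they are toric in the coordinates
$x,u_1,u_2$. In the toric charts, each new singular point has type
$\frac1{r'}(1,b',-b')$, with $S$ given by the first coordinate. So the
order of $S$ along each exceptional divisor equals its discrepancy over
$X$. For a toric divisor with weights $(\alpha,\theta_1,\theta_2)$ this
says that $\theta_1+\theta_2=1$. Thus all exceptional divisors of
$Y\to X$ are standard.

The center of $D$ lies in the last of them, say $E=E(P,i)$. This is a
weighted projective plane, on which $\M_Y$ cuts out curves of weighted
degree $k$. Such a curve has multiplicity at most $k$ at any smooth
point of $Y$, so the center is not a point. If $D=E$, we are done. So
assume that the center is a curve $\ell\subset E$. Then $D$ is obtained
by $j\ge1$ successive blow ups of curves dominating $\ell$, and the
system has multiplicity $k$ along each of them. In particular, $\ell$
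occurs in $M_1\cdot M_2$ with coefficient at least $jk^2$.

Let $W\to X$ be the weighted blow up that extracts $E$ alone. Write
$v_1$ for the valuation $v$ attached to $E(P,1)$. A general member
$f=0$ of $\M$ has $v_1(f)=k/r$.

\begin{lemma}
\label{l:equation}
The threefolds $Y$ and $W$ coincide at the generic point of $\ell$. The
reduced equation $\chi(x,u_1,u_2)$ of $\ell$ in $E\subset W$ has weight
$\alpha$, and the degrees of its monomials are congruent to $1$ modulo
$r$.
\end{lemma}

\begin{proof}
Suppose that $\ell$ lies in another exceptional divisor $E(P,i')$ of
$Y$. Blowing up $\ell$ gives a crepant toric divisor, of discrepancy
$(i+i')/r+1$ over $X$. Its weights are the sums of those of $E(P,i)$ and
$E(P,i')$, so they are at most $i+i'$ times those of $E(P,1)$. Then $f$
has order at most $k(i+i')/r$ along it, a contradiction. As $Y$ and $W$
are toric over $P$, the first claim follows.

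Write $f=\sum_{e\ge0}f_e$ with $f_e$ of weight $k\alpha+e$. The
condition $\mult_\ell\M=k$ says that $\chi^{k-e}$ divides $f_e$ for
$e<k$. In particular, $v(\chi)\le\alpha$. For $0<e<k$ the quotient
$f_e/\chi^{k-e}$ has weight at least $e(\alpha+1)$, and for $e\ge k$ the
weight of $f_e$ is at least $k(\alpha+1)$. Every coordinate has weight
less than $\alpha+1$. So for $e>0$ the polynomial $f_e$ has multiplicity
greater than $k$ at the origin, and $v_1(f_e)>k/r$. Hence
$v_1(f_0)=k/r$. It follows that $f_0$ is a constant multiple of $\chi^k$
and $v_1(\chi)=1/r$. Since $\chi$ is an eigenfunction of
$\boldsymbol{\mu}_r$, this proves the second claim.
\end{proof}

\begin{lemma}
\label{l:nef}
One has $(\alpha+j)c<d\delta$.
\end{lemma}

\begin{proof}
There are two coordinates $g_1,g_2$ other than $x$ with
$v(g_l)\ge\epsilon\deg g_l$. By Proposition~\ref{p:standard}, we can
take $u_1,u_2$ at an edge point, and $g$ together with one of $u_1,u_2$
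at a vertex. The set $x=g_1=g_2=0$ on $X$ is finite, and $-E$ is ample
over $X$. So the divisor $H=A-\epsilon E$ on $W$ is nef.

We claim that $H\cdot C>0$. We have $H\equiv S+(\alpha-\epsilon)E$, and
$C$ meets $\ell$ because $D$ is horizontal. If $H\cdot C=0$, then
$\epsilon=\alpha$ and $C$ is disjoint from $S$. The functions
$\bar g_1,\bar g_2$ are then regular on $W\setminus S$, so they are
constant on $C$. Thus they map $X$ into the closure of the image of
$\ell$. This is impossible, since they are algebraically independent.

On $W$ we have $E^3=1/(r\alpha\theta_1\theta_2)$, and
$-E\cdot\ell=\alpha E^3$ by Lemma~\ref{l:equation}. The cycle
$M_1\cdot M_2\equiv k^2(A-\alpha E)^2$ contains $jk^2\ell+C$.
Intersecting with $H$, we get
$$
A^3-\frac{\alpha\epsilon}{r\theta_1\theta_2}>\frac{j\epsilon}{r\theta_1\theta_2}.
$$
As $\theta_1\theta_2=\delta\epsilon b_1b_2$, this is the required
inequality.
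\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:other}]
By Lemma~\ref{l:nef} we have $(\alpha+j)cs<d\le r+c+s$. Since
$\alpha s\ge1$ and $r\le s$, this forces $j=c=1$. In particular, $P$ is
a vertex. If $\chi$ is proportional to $x$, then $D=E(P,i+r)$ is
standard. We show that nothing else can happen.

Otherwise $\chi$ contains a monomial in $u_1,u_2$, say of degree $b$.
Then $\alpha\ge b\delta>b(\alpha+1)/d$. From $(\alpha+1)s<d=r+1+s$ we
get $\alpha s<r+1$, and so $\alpha d<(\alpha+1)(r+1)$. Therefore
$b<r+1$, and $b=1$ by Lemma~\ref{l:equation}. Thus $b_1=1$ and
$\theta_1=\alpha$, so $\beta_1=0$ and $\beta_2=(m-1)i-1$. The inequality
$(\alpha+1)b_2<d\theta_2$ now reads
$$
\big((m-1)i-1\big)d<(mi-1)b_2.
$$
Since $d\ge2b_2$, we get $m=2$. Then $n\in\{2,5,8\}$, where $d\ge3b_2$,
and so $i=1$. Hence $\chi$ is a linear form.

We use the quadratic involution of \cite[\S4]{CPR}. Write
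$F=h^2g+hF_1+F_0$. Putting $\omega=hg$ gives a birational morphism from
$W$ to the double cover $\omega^2+\omega F_1+gF_0=0$ of
$\PP(1,1,1,r-1)$. It contracts only the finitely many curves
$g=F_1=F_0=0$. So the covering involution $\tau$ acts on $W$ as an
isomorphism in codimension one. It exchanges $E$ with the surface
$\{g=0\}$, and these two meet only over $F_1=0$.

The curve $\ell$ lies over $\{g=\chi=0\}$, where $F_1$ does not vanish
identically by Remark~\ref{r:general}(2). So $\tau(\ell)$ is not
contained in $E$, and it gives a curve $Z\subset X$. Since
$\M_W\subset|-kK_W|$, the system $\tau(\M)$ lies in $|kA|$, and it has
multiplicity $k$ along $Z$. By Proposition~\ref{p:curve}, applied to
$\rho\circ\tau$, we have $n=2$ and $Z$ is a line. But $F_1$ vanishes on
every line, a contradiction.
\end{proof}

\section{End of classification.}
\label{s:end}

\begin{lemma}
\label{l:constant}
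If $f\ne0$ is a form and $\bar f$ has no pole along any horizontal
divisor, then $\bar f$ is constant on $C$ and vanishes along no
horizontal divisor.
\end{lemma}

\begin{proof}
The order of $S$ along a standard divisor equals its discrepancy over
$X$. By Proposition~\ref{p:other}, we get $S\cdot C=-K_V\cdot C=0$ on
$V$. So $\bar f$ is regular on the complete curve $C$, and hence
constant. The constant is nonzero because $C$ is general.
\end{proof}

\begin{lemma}
\label{l:y}
The function $\bar y$ is constant on $C$, and $\beta_1=0$ for every
horizontal divisor.
\end{lemma}

\begin{proof}
Let $E$ be horizontal. If $\beta_1=0$, then $\alpha a_1<1$. If
$\beta_1\ge1$, then by Proposition~\ref{p:standard} the forms of degree
$a_1$ are spanned by $x^{a_1}$ and $g$, and $\bar g$ vanishes along $E$.
In both cases $\bar f$ has no pole along $E$ for any form $f$ of degree
$a_1$. Lemma~\ref{l:constant} now gives the first claim and rules out
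the second case.
\end{proof}

Suppose first that $\bar f$ has no pole along horizontal divisors for
every form $f$ of degree $a_2$. Then $\bar y$ and $\bar z$ are constant
on $C$. The function $\bar t$ cannot be constant as well, so $a_2<a_3$.
This excludes $n=1,2,3,7,11,19$. By Remark~\ref{r:general}(3), the map
$\rho$ has the same general fiber as the natural projection, and
$n\ne60,75,84,87,93$. We are in Example~\ref{e:natural}.

So assume that $\bar f$ has a pole along a horizontal divisor
$E=E(P,i)$ for some form $f$ of degree $a_2$. Then $\alpha a_2\ge1$.
Since $\beta_1=0$, we have $b_1=a_1<a_2$. By
Proposition~\ref{p:standard}, the point $P$ is a vertex and $\bar g$ has
no pole along $E$. Write $y=u_1$ and $u=u_2$. The form $f$ must involve
$h$ or $u$. Thus the degrees $r,b_2,c$ are all at least $a_2$, and
either $r$ or $b_2$ equals $a_2$.

\begin{lemma}
\label{l:table}
The coordinates $x,y,h,u,g$ are as in Example~\ref{e:table}. One has
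$i=2$ for type $\mathrm{A}$ and $i=1$ for the other types.
\end{lemma}

\begin{proof}
We have $\beta_2=(m-1)i-1$. The inequality $\alpha cb_2\le d\theta_2$ of
Proposition~\ref{p:standard}(1) can be written in two equivalent ways:
\begin{equation}
\label{q:main}
\beta_2d\le mib_2,\qquad \beta_2c\le mr\theta_2.
\end{equation}
By Corollary~\ref{c:prime}, the form $F$ contains a monomial $h^eu^{e'}$
with $e<m$.

Let $b_2=a_2$. Then $s<2r$, so $m=2$ and $r=a_1+a_2$. Also
$\beta_2=i-1\ge1$ and $d=2r+c>3a_2$. Now \eqref{q:main} gives $i=2$ and
$d\le4a_2$. The monomial must be $u^4$, and we get type A.

Let $r=a_2$. Then $s>r$, so $m\ge3$. As $c\ge r$, the second form of
\eqref{q:main} gives $\beta_2<m$, so $i=1$. The first form becomes
$(m-2)d\le mb_2$. Since $d\ge2b_2$, either $m=4$ and $d=2b_2$, which is
type B, or $m=3$. In the latter case $b_2=2r-a_1$ and
$4r\le d\le3b_2$. The monomial must be $u^3$ or $hu^2$, and we get type
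C or D.

In each case all degrees are now expressed through $a_1$ and $a_2$ as in
the table. The values of $n$ are read off from the list in \cite{IF00}.
\end{proof}

Let $C'$ be the curve $y=\lambda x^{a_1}$, $g=\mu x^c$ on $X$, where
$\lambda$ and $\mu$ are general. It has no component in $S$, and it is
a general fiber of $\xi=(x:y:g)$. Its affine part is a smooth curve in
the $(h,u)$-plane. By the table, it is a quartic in $\PP(1,1,2)$ for
types A and B, and a cubic in $\PP^2$ for types C and D. Its leading
form is $\mu h^m$ plus a form that is independent of $\mu$ and not
divisible by $h^2$. So this plane curve is smooth at infinity too. Hence
$C'$ is irreducible of genus one. It remains to prove the following.

\begin{lemma}
The maps $\rho$ and $\xi$ have the same general fiber.
\end{lemma}

\begin{proof}
Let $M\in\M$ be a member not containing $C'$. Then
$$
M\cdot C'=ka_1cA^3=\frac{kd}{rb_2},\qquad
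(M\cdot C')_P\ge\frac{k\alpha c}{r\theta_2},
$$
where the inequality comes from Lemma~\ref{l:Bezout} and
$v(g)\ge\alpha c$. For types A, B and C equality holds in
\eqref{q:main}, so these two numbers coincide. Thus a member of $\M$
through a general point of $C'$ contains $C'$, and $\rho$ contracts
$C'$.

For type D we have $a_1=1$ and $b_2=a_4=c+1$, and the two numbers are
$2k/r+k/a_4$ and $2k/r$. The vertex $Q$ of the coordinate $u$ is a point
of type $\frac1{a_4}(1,1,c)$ with orbifold coordinates $x,y,g$. If a
horizontal divisor lies over $Q$, then $E(Q,1)$ is crepant by
Theorem~\ref{t:Kawamata}. Lemma~\ref{l:Bezout} gives
$(M\cdot C')_Q\ge k/a_4$, and we conclude as before.

Suppose that a horizontal divisor lies over a point $P'\ne P,Q$. For
$n=7,20,36$ such a point has type $\frac1{r'}(1,1,r'-1)$ with
$r'=2,4,2$ respectively, and $y$ is one of its orbifold coordinates.
Applying Lemma~\ref{l:test} to $y$ and the crepant divisors $E(P,1)$ and
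$E(P',1)$, we get
$$
A^3\ge\frac1{r(r-1)}+\frac1{r'(r'-1)}.
$$
The three resulting inequalities $\frac23\ge1$,
$\frac{13}{60}\ge\frac14$ and $\frac3{28}\ge\frac7{12}$ are false.

So we may assume that all horizontal divisors lie over $P$. By
Proposition~\ref{p:standard}(3) and Lemmas~\ref{l:constant} and
\ref{l:y}, both $\bar y$ and $\bar g$ are constant on $C$. Hence $\xi$
contracts $C$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{thebibliography}{99}

\bibitem{CCG08}
E.\,Carlini, L.\,Chiantini, A.\,Geramita, \emph{Complete intersections on general hypersurfaces}\\
Michigan Mathematical Journal \textbf{57} (2008), 121--136

\bibitem{Ch07}
I.\,Cheltsov, \emph{Elliptic structures on weighted three-dimensional Fano hypersurfaces}\\
Izvestiya: Mathematics \textbf{71} (2007), 765--862; arXiv:math/0509324

\bibitem{ChPa06}
I.\,Cheltsov, J.\,Park, \emph{Weighted Fano threefold hypersurfaces}\\
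Journal f\"ur die Reine und Angewandte Mathematik \textbf{600} (2006), 81--116

\bibitem{ChPa17}
I.\,Cheltsov, J.\,Park, \emph{Birationally rigid Fano threefold hypersurfaces}\\
Memoirs of the American Mathematical Society \textbf{246} (2017), no.~1167

\bibitem{ChTs26}
I.\,Cheltsov, Yu.\,Tschinkel, \emph{Potential density of rational points on sextic double solids}\\
arXiv:2610.07479 (2026)

\bibitem{Co00}
A.\,Corti, \emph{Singularities of linear systems and 3-fold birational geometry}\\
L.M.S. Lecture Note Series \textbf{281} (2000), 259--312

\bibitem{CPR}
A.\,Corti, A.\,Pukhlikov, M.\,Reid, \emph{Fano 3-fold hypersurfaces}\\
L.M.S. Lecture Note Series \textbf{281} (2000), 175--258

\bibitem{IF00}
A.\,R.\,Iano-Fletcher, \emph{Working with weighted complete intersections}\\
L.M.S. Lecture Note Series \textbf{281} (2000), 101--173

\bibitem{Ka96}
Y.\,Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}\\
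Higher-dimensional complex varieties (Trento, 1994), de Gruyter, Berlin (1996), 241--246

\bibitem{KOP25}
I.\,Krylov, T.\,Okada, E.\,Paemurru, \emph{Local inequalities for $cA_k$ singularities}\\
arXiv:2508.21676 (2025)

\bibitem{Pu98}
A.\,Pukhlikov, \emph{Birational automorphisms of Fano hypersurfaces}\\
Inventiones Mathematicae \textbf{134} (1998), 401--426

\bibitem{Re87}
M.\,Reid, \emph{Young person's guide to canonical singularities}\\
Proceedings of Symposia in Pure Mathematics \textbf{46} (1987), 345--414

\bibitem{Ry06}
D.\,Ryder, \emph{Classification of elliptic and K3 fibrations birational to some $\mathbb{Q}$-Fano 3-folds}\\
Journal of Mathematical Sciences, The University of Tokyo \textbf{13} (2006), 13--42

\bibitem{Ry09}
D.\,Ryder, \emph{The curve exclusion theorem for elliptic and K3 fibrations birational to Fano 3-fold hypersurfaces}\\
Proceedings of the Edinburgh Mathematical Society \textbf{52} (2009), 189--210

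\end{thebibliography}

\end{document}
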